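\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[The set chromatic number of random graphs: a short proof]{The set chromatic number of random graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Dudek, Mitsche and Pra\l{}at on the set chromatic number of $\G(n,p)$. A single birthday estimate yields the lower bound at all densities. A separate argument closes the gap between their bounds for sparse graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \textbf{$k$-colouring} of a graph $G=(V,E)$ is any map $c:V\to[k]=\{1,\dots,k\}$. It is \textbf{proper} if every colour class is an independent set, and the \textbf{chromatic number} $\chi(G)$ is the least $k$ for which a proper $k$-colouring exists.

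Chartrand, Okamoto, Rasmussen and Zhang~\cite{CORZ} proposed to tell adjacent vertices apart by the colours that they see. Write
\[
C(v)=\{c(u):uv\in E\}
\]
for the \textbf{neighbourhood colour set} of $v$, and call $c$ a \textbf{set colouring} if no edge $uv$ has $C(u)=C(v)$. The \textbf{set chromatic number} $\chi_s(G)$ is the least number of colours in a set colouring. It lies between $\log_2\chi(G)+1$ and $\chi(G)$ (see~\cite{GORZ,SY}).

\bigskip

We work with the \textbf{binomial random graph} $\G(n,p)$, in which each pair of vertices from $[n]$ is an edge with probability $p=p(n)$, independently of the other pairs. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability tends to $1$ as $n\to\infty$. We write $a\sim b$ for $a/b\to1$ and $a\gg b$ for $a/b\to\infty$. The binary and natural logarithms are $\lg$ and $\log$. Throughout, $n$ is large and
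\begin{equation}\label{eq:range}
d:=np\to\infty \qquad\text{and}\qquad p\le1-\eps,
\end{equation}
where $\eps\in(0,1)$ is fixed. Implicit constants may depend on $\eps$.

Two parameters enter the result. Let $f(x)=x^2+(1-x)^2$. For two vertices outside a fixed set of size $\ell$, the probability that both or neither of them has a neighbour in that set is $f((1-p)^\ell)$. Put
\[
s=\min_{\ell\in\mathbb N}f\big((1-p)^\ell\big)
\qquad\text{and}\qquad
r=\frac{2}{\lg(1/s)},
\]
and let $\ell_0$ be a minimizing value of $\ell$. We use this definition of $r$ whether or not $p$ is constant. Thus $s^{r\lg y}=y^{-2}$ for every $y>0$.

\bigskip

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Dudek, Mitsche and Pra\l{}at~\cite{DMP}]\label{thm:main}
Let $G\in\G(n,p)$, where $np\gg(\log n)^2(\log(np))^2$ and $p\le1-\eps$. Each of the following statements holds a.a.s.
\begin{enumerate}
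\item[(i)] For constant $p$,
\[
\chi_s(G)\sim r\lg n.
\]
\item[(ii)] For $p=o(1)$ and $np=n^{\alpha+o(1)}$ with $\alpha\in(0,1]$,
\[
(2\alpha+o(1))\lg n\le\chi_s(G)\le(1+\alpha+o(1))\lg n.
\]
\item[(iii)] For $np=n^{o(1)}$,
\[
2\big(\lg(np)-\lg\log n-\lg\log(np)\big)\le\chi_s(G)\le(1+o(1))\lg n.
\]
\end{enumerate}
\end{theorem}

The upper bound is a first moment calculation, which we take from~\cite{DMP}. The difficulty is in the lower bound. The proof in~\cite{DMP}, the only one we know of, applies Suen's inequality~\cite{Janson,Suen}. It needs a domination property for large colour classes, estimates for degrees and edge counts, and a H\"older-type inequality to control correlations. It then splits into three cases, one of which involves a random thinning of the dependency graph, and these are checked for constant $p$ and again for $p=o(1)$.

From that proof we keep the distinction between small and large colour classes, the union bound over the small ones, and the observation that $k$ colours fail to separate a given pair with probability at least $s^k$. Two steps replace the rest. First, we cut each large class down to $\lceil4/p\rceil$ vertices. Two given vertices both have a neighbour among these with probability at least $s$, so large classes enter the calculation just as small ones do. Second, we find an edge with equal colour sets by exposing two groups of vertices, one after the other. Once the first group is exposed, the vertices of the second are independent trials. No correlation inequality is needed, and there are no cases.

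\bigskip

The resulting lower bound holds in the whole range~\eqref{eq:range}, and it turns out to be asymptotically sharp.

\begin{theorem}\label{thm:sharp}
Let $G\in\G(n,p)$, where $np\to\infty$ and $p\le1-\eps$. Then a.a.s.\ $\chi_s(G)\sim r\lg(np)$. In particular, a.a.s.\ $\chi_s(G)\sim2\lg(np)$ if also $p=o(1)$.
\end{theorem}

Section~\ref{sec:prelim} collects a few elementary estimates. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:main}. Section~\ref{sec:sharp} is needed only for Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

Besides Markov's inequality and the union bound, we use the standard estimates
\begin{equation}\label{eq:elementary}
1-x\le e^{-x}\le1-\frac x2\quad(0\le x\le1),
\qquad
\sum_{j=0}^t\binom nj\le\Big(\frac{en}t\Big)^t\quad(1\le t\le n).
\end{equation}

We also need some facts about $s$. Let $\ell$ be the least positive integer with $x:=(1-p)^\ell\le1/2$. Then $\ell\le\lceil1/p\rceil\le2/p$ and $x>(1-p)/2$. Since $f(y)=\frac12+2(y-\frac12)^2$, the sequence $f((1-p)^j)$ increases for $j\ge\ell$. Hence $\ell_0\le\ell$ and, as in~\cite{DMP},
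\begin{equation}\label{eq:s}
\ell_0\le\frac2p,\qquad \frac12\le s\le f(x)\le\frac{1+p^2}2.
\end{equation}
It follows that $2\le r=O(1)$, and that $r\to2$ if $p\to0$. Moreover, $x\le1/2$ gives
\[
s\le f(x)=1-2x(1-x)\le1-2x^2\le(1-x^2)^2.
\]
As $x^2=(1-p)^{2\ell}$ and $2\ell\le4/p$, we obtain
\begin{equation}\label{eq:large}
\big[1-(1-p)^t\big]^2\ge s\qquad\text{for all }t\ge4/p.
\end{equation}

\section{Upper bound}\label{sec:upper}

The following argument is that of~\cite[Lemma~3.1]{DMP}.

\begin{lemma}\label{lem:upper}
Let $G\in\G(n,p)$, where $np\gg\log n$ and $p\le1-\eps$. Then a.a.s.
\[
\chi_s(G)\le\frac r2\lg(n^2p\log n)+2.
\]
\end{lemma}

For constant $p$ this bound is $(r+o(1))\lg n$. For $p=o(1)$ and $np=n^{\alpha+o(1)}$ with $\alpha\in[0,1]$, it is $(1+\alpha+o(1))\lg n$, because $r\to2$. So the lemma gives all three upper bounds in Theorem~\ref{thm:main}.

\begin{proof}
Let $k=\lceil\frac r2\lg(n^2p\log n)\rceil$, so that $s^k\le1/(n^2p\log n)$. Since $k\ell_0=O(\log n/p)=o(n)$, we can fix disjoint vertex sets $S_1,\dots,S_k$ of size $\ell_0$. Give colour $i$ to $S_i$ and colour $k+1$ to all other vertices.

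A pair $x,y$ is disjoint from at least $k-2$ of the sets $S_i$. For each of these, $C(x)$ and $C(y)$ agree on colour $i$ with probability $s$. These events are independent of one another and of the event $xy\in E$. So the probability that some edge $xy$ has $C(x)=C(y)$ is at most $\binom n2ps^{k-2}\le2/\log n=o(1)$.
\end{proof}

\section{Lower bound}\label{sec:lower}

We begin with a version of the birthday problem. It is well known that if two independent samples coincide with probability $q$, then the first repetition takes about $q^{-1/2}$ samples (see~\cite{Wiener}, and see~\cite{Fadnavis} for the problem on a graph). We need an exponential tail bound for a repetition along a random edge.

\begin{lemma}\label{lem:birthday}
Let $A$ and $B$ be disjoint sets of $m$ vertices each. Give the vertices independent, identically distributed labels, label $T$ having probability $\pi_T$. Join each pair in $A\times B$ with probability $p$, independently of the other pairs and of the labels. Fix a finite set $\T$ of labels, and call an edge a \textbf{conflict} if its endpoints have the same label and this label is in $\T$. Put
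\[
q=\sum_{T\in\T}\pi_T^2\qquad\text{and}\qquad\lambda=m\sqrt q.
\]
If $\lambda\ge1/p$, then the probability that there is no conflict is at most $2e^{-\lambda/28}$.
\end{lemma}

\begin{proof}
Let $h=\lceil6\lambda\rceil$. Since $\lambda\ge1/p\ge1$, we have $6\le h\le7\lambda$ and $p\ge1/h$. Expose the labels in $A$. Let $N_T$ be the number of vertices of $A$ with label $T$, and let $\D$ be the event that $N_T\ge h$ for some $T\in\T$. As $\pi_T\le\sqrt q$ for $T\in\T$,
\[
\Prob(\D)\le\binom mh\sum_{T\in\T}\pi_T^h
\le\Big(\frac{em}h\Big)^hq^{h/2}
=\Big(\frac{e\lambda}h\Big)^h\le2^{-h}\le e^{-\lambda}.
\]

For $x\in A$, put $w_x=\pi_T$ if $x$ has label $T\in\T$, and $w_x=0$ if its label is not in $\T$. The variables $w_x$ are independent, lie in $[0,\sqrt q]$, and have mean $q$.

Condition on a labelling of $A$ for which $\D$ fails, and expose the label and the edges of a vertex $y\in B$. By~\eqref{eq:elementary}, the probability that $y$ is in a conflict is
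\[
\sum_{T\in\T}\pi_T\big(1-(1-p)^{N_T}\big)
\ge\sum_{T\in\T}\pi_T\big(1-e^{-N_T/h}\big)
\ge\sum_{T\in\T}\frac{\pi_TN_T}{2h}
=\frac1{2h}\sum_{x\in A}w_x.
\]
These $m$ trials are conditionally independent, so all of them fail with probability at most $\exp(-\frac m{2h}\sum_{x\in A}w_x)$. Now average over the labelling of $A$. Since $mw_x\le\lambda\le2h$, we may use~\eqref{eq:elementary} again to get
\[
\Prob(\text{no conflict, and }\D\text{ fails})
\le\prod_{x\in A}\E\,e^{-mw_x/(2h)}
\le\Big(1-\frac{mq}{4h}\Big)^m
\le e^{-\lambda^2/(4h)}\le e^{-\lambda/28}.
\]
Adding $\Prob(\D)$ proves the lemma.
\end{proof}

We can now treat all colourings and all densities together.

\begin{lemma}\label{lem:lower}
Let $G\in\G(n,p)$, where $d=np\to\infty$ and $p\le1-\eps$, and put $K=1000r$. Then a.a.s.
\[
\chi_s(G)>r\lg\frac d{K\log^2d}.
\]
\end{lemma}

Since $K=O(1)$, this bound is $(1+o(1))r\lg d$, which gives the lower bounds in parts (i) and (ii) of Theorem~\ref{thm:main}. In part (iii) we have $\log d=o(\log n)$, and so $K\log d\le\log n$. As $r\ge2$, the bound is then at least $2(\lg d-\lg\log n-\lg\log d)$, as required.

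\begin{proof}
Let
\[
k=\Big\lfloor r\lg\frac d{K\log^2d}\Big\rfloor
\qquad\text{and}\qquad t=\Big\lceil\frac4p\Big\rceil.
\]
Then $1\le k\le2r\log d$, $t\le5/p$, and $s^{k/2}\ge(K\log^2d)/d$.

A \textbf{sample} is a sequence $(S_1,\dots,S_k)$ of disjoint, possibly empty vertex sets, each of size at most $t$. Given a sample, label each vertex $v$ outside $S=\bigcup_iS_i$ by
\[
T(v)=\{i\in[k]:v\text{ has a neighbour in }S_i\}.
\]
Let $F=\{i:|S_i|=t\}$ and $\T=\{T:F\subseteq T\subseteq[k]\}$. A conflict of the sample is an edge $xy$ of $G-S$ with $T(x)=T(y)\in\T$.

A set colouring $c:[n]\to[k]$ yields a sample with no conflict. Indeed, let $S_i$ be the class of colour $i$ if that class has fewer than $t$ vertices, and any $t$ of its vertices otherwise. If $T(v)\in\T$, then $C(v)=T(v)$: both sets contain $F$, and for $i\notin F$ the set $S_i$ is the entire colour class. A conflict would therefore be an edge $xy$ with $C(x)=C(y)$. So it suffices to show that a.a.s.\ every sample has a conflict.

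Fix a sample before exposing $G$. Since $|S|\le kt=O(n\log d/d)=o(n)$, we can also fix disjoint sets $A,B$ of $m=\lceil n/3\rceil$ vertices each, both outside $S$. The label of a vertex depends only on its edges to $S$. Hence the labels on $A\cup B$ are independent, identically distributed, and independent of the edges between $A$ and $B$. As the sets $S_i$ are disjoint, the probability that two labels are equal and contain $F$ is
\[
q=\prod_{i\notin F}f\big((1-p)^{|S_i|}\big)\prod_{i\in F}\big[1-(1-p)^t\big]^2\ge s^k,
\]
by the definition of $s$ and~\eqref{eq:large}. (An empty $S_i$ contributes the factor $1$.) Thus
\[
\lambda=m\sqrt q\ge\frac{K\log^2d}{3p}\ge\frac1p.
\]
Since $K/84\ge11r$, Lemma~\ref{lem:birthday} shows that the sample has no conflict with probability at most $2\exp(-11r(\log^2d)/p)$. By~\eqref{eq:elementary}, the number of samples is at most
\[
(en/t)^{tk}\le d^{5k/p}\le\exp\big(10r(\log^2d)/p\big).
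\]
So the probability that some sample has no conflict is at most $2\exp(-r(\log^2d)/p)=o(1)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A matching upper bound}\label{sec:sharp}

Theorem~\ref{thm:sharp} is a consequence of Lemma~\ref{lem:lower} and the lemma below. We run the construction of Section~\ref{sec:upper} with fewer colours and repair the edges at which it fails. The tools are classical: greedy independent sets~\cite{GM}, and the cheap colouring of a small leftover set~\cite{SS,Luczak}. Ahadi and Alipour~\cite{AA} also repair an initial colouring, by a different method, for the related multiset chromatic number.

\begin{lemma}\label{lem:sharp}
Let $G\in\G(n,p)$, where $d=np\to\infty$ and $p\le1-\eps$. Then a.a.s.
\[
\chi_s(G)\le r\lg d+O(\log d/\log\log d).
\]
\end{lemma}

\begin{proof}
Let $k=\lceil r\lg(d\log d)\rceil$, and fix a partition of $[n]$ into sets $V_1,\dots,V_k$ of size at least $n/(2k)$. Scan each $V_i$ in order, adding a vertex to $S_i$ if it has no neighbour there yet, and stop when $|S_i|=\ell_0$. Each scanned vertex is accepted with conditional probability at least $(1-p)^{\ell_0-1}$, which exceeds $1/2$ because $\ell_0\le\ell$ in Section~\ref{sec:prelim}. So the expected number of vertices scanned in $V_i$ is at most $2\ell_0\le4/p$. By Markov's inequality, the probability that some $V_i$ is exhausted is at most $8k^2/d=o(1)$. Thus a.a.s.\ we obtain independent sets $S_i\subseteq V_i$ of size $\ell_0$, having exposed no edge between different parts.

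Call an edge $xy$ \textbf{bad} if, for every $i$ with $x,y\notin V_i$, both or neither of $x,y$ has a neighbour in $S_i$. Let $Z$ be the set of endpoints of bad edges, with $Z=\emptyset$ if the construction above fails. As in Lemma~\ref{lem:upper},
\[
\E|Z|\le n^2ps^{k-2}\le\frac{4n^2p}{(d\log d)^2}=\frac4{p\log^2d},
\]
so a.a.s.\ $|Z|\le1/p$.

Let $D=\lceil2\log d/\log\log d\rceil$, so that $(2D/e)^D=d^{2+o(1)}$. The probability that some set of $j$ vertices, $1\le j\le1/p$, spans at least $Dj$ edges is at most
\[
\sum_{1\le j\le1/p}\Big(\frac{en}j\Big)^j\Big(\frac{ejp}{2D}\Big)^{Dj}
\le\sum_{j\ge1}\Big[ed\Big(\frac e{2D}\Big)^D\Big]^j=o(1),
\]
where we used $(jp)^D\le jp$. Hence a.a.s.\ every nonempty subgraph of $G[Z]$ has a vertex of degree less than $2D$, and so $\chi(G[Z])\le2D$.

Give colour $i$ to $S_i$, colour $Z\setminus\bigcup_iS_i$ properly with $2D$ new colours, and give one last colour to all remaining vertices. Let $xy$ be an edge. If one endpoint, say $x$, does not have the last colour, then its colour class is independent, and so $c(x)\in C(y)\setminus C(x)$. Otherwise $xy$ is not bad, and some $i\le k$ lies in exactly one of $C(x)$ and $C(y)$. We have found a set colouring with at most $k+2D+1$ colours.
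\end{proof}

\end{document}
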